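# The Secrecy Capacity of the Gaussian Many-to-One Interference Channel to Within a Constant Gap for All Channel Gains

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the $K$-user Gaussian many-to-one interference channel with confidential messages, one receiver hears every transmitter and must learn nothing about the messages of the other users. He and Yener determined the secrecy sum capacity of this channel to within $O(K^2\log K)$ bits when the interference is weak or symmetric. In general their bounds can be arbitrarily far apart. In this paper, we determine the secrecy sum capacity to within $7K$ bits for all channel gains and powers. For a class containing both earlier cases, the gap is at most $3.5\log_2K+12$ bits. We also approximate the entire secrecy capacity region by an explicit polytope, with a gap of $O(K\log K)$ bits summed over all users. The inner bounds hold under strong secrecy and the outer bounds under weak secrecy. Finally, we show that the orders of these gaps are the true worst-case errors of the approximations.

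## I. INTRODUCTION

An interfering signal hides whatever is received beneath it. This is a loss when the hidden signal was meant for that receiver, and a gain when it was confidential. In a network both effects occur at once, and we would like to know how they balance.

We study this question under information theoretic secrecy [1]–[3], where the knowledge of an eavesdropper is measured by the mutual information between its observation and the messages. Much is known for two users. Reference [4] obtains a constant gap for a class of one-sided interference channels. Reference [5] gives the secure generalized degrees of freedom (GDoF) region of the one-sided channel. References [6] and [7] use jamming at selected signal levels in two-user interference and wiretap models. For the fully connected $K$-user channel, [8] finds the secure degrees of freedom.

The many-to-one channel is the $K$-user model in which a single receiver suffers interference. Without secrecy, Bresler, Parekh and Tse [9] found its capacity region to within $O(K\log K)$ bits per user. Reference [10] gives gaps independent of $K$ in some symmetric settings.

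Confidential messages were added to this model by He and Yener [11], [12], whose work is the closest to ours. Reference [11] finds the secrecy sum capacity to within $\log_2(K-1)$ bits when the interferers are identical and the interference is very strong. Reference [12] gives bounds for all gains. They are within $O(K^2\log K)$ bits of each other when all cross gains are at most one, or when the interferers have equal gains and equal powers. We know of no constant gap result for general gains, either for the sum rate or for the region.

This paper provides both. The secrecy sum capacity is approximately the sum of the single-user capacities, minus the length of an explicit set of signal levels. The region is approximately a sum of simple polytopes, one for each level.

For the upper bounds, we use the relation between mutual information and minimum mean square error (MMSE) [13], together with estimation inequalities of the kind used in [14]. MMSE converses were given earlier for wiretap channels [15] and two-user interference [16]. Here the normalized MMSE of the total interference serves as the fraction of a level that is occupied. Reliability and secrecy both become linear constraints on this one function, and nothing is lost in passing from one level to the next.

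For the lower bounds, we take the view of signal levels from [9], [17] and lattice jamming from [18]. We use scalar discrete inputs, and receiver $K$ treats the interference as noise, as in [19] and the introductory example of [9]. Two features of the scheme remove the unbounded gap. User $K$ is credited with every level within its reach that the interferers leave empty. In addition, a strong interferer jams the levels below the noise floor of its own receiver, which costs it almost nothing.

Section II gives the model and Section III the results. Section IV proves the inner bounds. Section V proves the outer bounds and the optimality of the orders of the gaps. Section VI concludes.

## II. THE GAUSSIAN MANY-TO-ONE INTERFERENCE CHANNEL WITH CONFIDENTIAL MESSAGES

### A. Model

There are $K\ge2$ users, and the channel is

$$Y_k=X_k+Z_k\quad(k<K),\qquad Y_K=X_K+\sum_{k<K}\sqrt{a_k}X_k+Z_K. \tag{1}$$

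The noises are independent standard Gaussian variables, i.i.d. over time. User $k$ encodes a uniform message $W_k$ using private randomness, subject to $\mathbb E\|X_k^n\|^2\le nP_k$. The messages and the randomness of different users are independent. Receiver $k$ must recover $W_k$ with vanishing error probability.

We assume $a_k,P_k>0$, since an interferer with $a_kP_k=0$ is decoupled from the other users. Allowing power $P_k+o(1)$, as in [12], changes no rate, because $o(n)$ silent channel uses can be appended.

Write $W=(W_1,\dots,W_{K-1})$. *Weak secrecy*, the requirement of [12], is $I(W;Y_K^n)/n\to0$. *Strong secrecy* is $I(W;Y_K^n)\to0$.

### B. Metric

The secrecy capacity region $\mathcal C$ is the closure of the set of achievable rate vectors, and $C_\Sigma=\max_{R\in\mathcal C}\sum_kR_k$. The region is convex by time sharing, and it is closed under lowering rates. We prove inner bounds under strong secrecy and outer bounds under weak secrecy, so every result holds for both.

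Logarithms are to base 2. We write $C(x)=\frac12\log(1+x)$ and $x^+=\max\{x,0\}$. The symbol $|\cdot|$ denotes length for sets of real levels and cardinality for sets of indices.

## III. MAIN RESULTS

We measure amplitudes at receiver $K$ on a logarithmic scale, on which level $t$ corresponds to power $4^t$. For $k<K$ define

$$\alpha_k=\tfrac12\log a_k,\qquad \beta_k=\tfrac12\log(a_kP_k),\qquad \beta_{\max}=\max_{k<K}\beta_k. \tag{2}$$

User $k$ reaches up to level $\beta_k$, and its own receiver resolves the levels above $\alpha_k$. Define also

$$b=C(P_K),\qquad \gamma=\max\Big\{b,\ \max_{k<K}\min\{\alpha_k,\beta_k\}\Big\}. \tag{3}$$

User $K$ reaches up to level $b$. The levels up to $\gamma$ can be jammed without disturbing receivers $1,\dots,K-1$ appreciably. We will often use the fact that

$$\beta_k>\gamma\ \Longrightarrow\ \alpha_k\le\gamma. \tag{4}$$

### 1) Secrecy Sum Rate

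Let $J_k=[\alpha_k^+,\max\{\alpha_k^+,\beta_k\}]$, which may be a single point, and let $\Omega=\bigcup_{k<K}J_k$. Let $\nu$ be the least number of the intervals $J_k$ whose union is $\Omega$, so that $1\le\nu\le K-1$. Define

$$F=\sum_{k=1}^KC(P_k)-\big|\Omega\setminus[b,\gamma]\big|. \tag{5}$$

By (4), the part of $\Omega$ above $\gamma$ has length $(\beta_{\max}-\gamma)^+$. Hence

$$F=\sum_{k<K}C(P_k)+\big|[0,b]\setminus\Omega\big|-(\beta_{\max}-\gamma)^+. \tag{6}$$

*Theorem 1:* For all gains and powers,

$$C_\Sigma\ge F-\nu\Big(5+2\log\frac{K-1}{\nu}\Big)-\log K-6. \tag{7}$$

*Theorem 2:* For all gains and powers,

$$C_\Sigma\le F+\frac{\nu+1}2+C(K). \tag{8}$$

### 2) Secrecy Rate Region

Let $\mathcal U(t)=\{k<K:\alpha_k\le t<\beta_k\}$. For each real $t$, let $\mathcal D_t$ be the set of $x\in[0,1]^K$ such that:

1. $x_k=0$ for every $k<K$ outside $\mathcal U(t)$, and $x_K=0$ unless $0\le t<b$;
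2. $x_k+x_K\le1$ for every $k<K$;
3. $\sum_{k<K}x_k\le(|\mathcal U(t)|-1)^+$ if $t\ge\gamma$.

The polytope $\mathcal D_t$ changes at finitely many values of $t$ and equals $\{0\}$ for large $|t|$. Thus $\mathcal D=\int\mathcal D_t\,dt$ is a finite Minkowski sum of scaled polytopes.

*Theorem 3:* For all gains and powers, the following hold.

(a) If $x\in\mathcal D$, then

$$\big((x_1-8)^+,\dots,(x_{K-1}-8)^+,\ (x_K-2K\log(8K))^+\big)\in\mathcal C.$$

(b) Every $R\in\mathcal C$ can be written as $x+y+z$, where $x\in\mathcal D$, $y\in[0,\frac12]^K$, $z\ge0$ and $\sum_kz_k\le C(K)$.

Multiplying $b$ and all $\alpha_k,\beta_k$ by a common factor multiplies $\mathcal D$ by that factor. Theorem 3 therefore identifies $\mathcal D$ as the exact secure GDoF region. For $K=2$ this is the region in [5, Lemma 1].

### 3) Constant Gap Results

*Corollary 1:* The bounds (7) and (8) differ by at most $7K$ bits. They differ by at most $3.5\log K+12$ bits when $\nu=1$. This is the case, for arbitrary powers, if all $a_k\le1$ or if all $a_k$ are equal.

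*Proof:* Since $5>2\log e$, the difference increases with $\nu$ on $[1,K-1]$. At $\nu=K-1$ it is $5.5K+1+\log K+C(K)\le7K$. At $\nu=1$ it is $12+2\log(K-1)+\log K+C(K)\le12+3.5\log K$. In the two listed cases the intervals $J_k$ have a common left endpoint, so $\nu=1$. ∎

For example, at $K=10$ the gap guaranteed by [12] in its two cases exceeds 430 bits. Corollary 1 gives 24 bits in those cases and 70 bits in general. In the special case treated in [11], the gap found there remains smaller than ours.

*Remark 1:* Both bounds of [12] had to be improved. Take $K=3$, $(a_1,a_2)=(1,P^2)$ and $(P_1,P_2,P_3)=(P,P,P^3)$, and put $T=\frac12\log P$. As $P\to\infty$, the lower bound [12, (131)] is $2T+O(1)$ and the upper bound [12, (13)] is $4T+O(1)$. Here $\Omega=[0,T]\cup[2T,3T]$, so $C_\Sigma=3T+O(1)$. □

The next theorem shows that the growth of our gaps with $K$ is not an artifact of the proofs.

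*Theorem 4:*

(a) Let $K-1=\nu q$ for integers $\nu\ge1$ and $q\ge2$. There is a channel with this value of $\nu$ for which $C_\Sigma\le F-\frac\nu2\log q+1$.

(b) Let $K=2q+1$ with $q\ge3$. There are a channel and a point $x\in\mathcal D$ such that every $R\in\mathcal C$ has $R_k<x_k-\frac q4\log q+1$ for some $k$.

Taking $q=2$ in (a) shows that the worst-case error of $F$ is of order $K$. Taking $\nu=1$ shows that it is of order $\log K$ in that class. By (b), the worst-case error of $\mathcal D$ is of order $K\log K$. These statements concern $F$ and $\mathcal D$, and do not rule out finer approximations.

## IV. ACHIEVABLE SCHEME

### A. Some Useful Results on Random Binning and Scalar Lattices

The first lemma reduces the problem to a choice of single-letter inputs. It is a standard application of channel resolvability [21]–[23], and we include a proof for our setting.

*Lemma 1:* Let $(S_1,X_1),\dots,(S_{K-1},X_{K-1}),(U,X_K)$ be independent pairs of real random variables with $\mathbb EX_k^2\le P_k$. Put $\rho_k=I(S_k;Y_K|U,S_1,\dots,S_{k-1})$. Under strong secrecy, $\mathcal C$ contains the point

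$$R_k=\big(I(S_k;Y_k)-\rho_k\big)^+\quad(k<K),\qquad R_K=I(U;Y_K). \tag{9}$$

In particular,

$$C_\Sigma\ge\sum_{k<K}I(S_k;Y_k)+I(U;Y_K)-I(S_1,\dots,S_{K-1};Y_K|U). \tag{10}$$

*Proof:* Replace $U$ and the $S_k$ by increasingly fine finite quantizations, leaving the $X_k$ unchanged. The quantities $I(S_k;Y_k)$ and $I(U,S_1,\dots,S_k;Y_K)$ converge to their original finite values, and hence so does (9). We may therefore assume that $U$ and the $S_k$ take finitely many values.

We use the soft covering lemma [21], [22] in the following form. Let $S$ be a finite-valued channel input with output $O$, and draw at least $2^{n(I(S;O)+\epsilon)}$ codewords i.i.d. from $P_S^n$. The output law of a uniformly chosen codeword has expected total variation distance from $P_O^n$ at most

$$\Pr\big[\imath(S^n;O^n)>n(I(S;O)+\epsilon/2)\big]+2^{-n\epsilon/4},$$

where $\imath$ is the information density. The single-letter density is bounded above, so this is exponentially small by Chernoff's bound.

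User $k<K$ takes message rate $(I(S_k;Y_k)-\rho_k-2\epsilon)^+$. For each message it draws a bin of $\lceil2^{n(\rho_k+\epsilon)}\rceil$ i.i.d. codewords. It selects a codeword uniformly from the bin and passes it through the memoryless kernel $P_{X_k|S_k}$. User $K$ uses an i.i.d. codebook of rate $(I(U;Y_K)-\epsilon)^+$ and the kernel $P_{X_K|U}$. Averaged over the codebooks, the transmitted sequences are independent and i.i.d. By single-user random coding, every receiver whose message has positive rate decodes with vanishing error probability.

Fix a value $w$ of $W$. For given codebooks, let $\Pi_k^w$ be the law of $Y_K^n$ when users $1,\dots,k$ and $K$ use their codes and the other users send fresh i.i.d. sequences. Then $\Pi_{K-1}^w$ is the true conditional law, and $\Pi_0^w$ does not depend on $w$.

The distance between $\Pi_k^w$ and $\Pi_{k-1}^w$ can only increase if the codewords selected by users $1,\dots,k-1,K$ are appended to the output. In expectation over their codebooks, these codewords are i.i.d. and independent of the bin of user $k$. Soft covering with $O=(Y_K,U,S_1,\dots,S_{k-1})$, for which $I(S_k;O)=\rho_k$, shows that the expected distance is exponentially small. By the triangle inequality, so is the expected distance $d$ between $P_{WY_K^n}$ and $P_WP_{Y_K^n}$.

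By Markov's inequality and the law of large numbers, there are codebooks with vanishing error probability, powers at most $P_k+o(1)$, and exponentially small $d$. Couple the conditional law of $W$ given $Y_K^n$ to the uniform law and apply Fano's inequality. This gives $I(W;Y_K^n)\le dH(W)+h_2(d)\to0$, where $h_2$ is the binary entropy. Finally let $\epsilon\to0$. ∎

Part (a) of the next lemma is the dithering bound used by Ozarow and Wyner [20].

*Lemma 2:* Let $\delta>0$.

(a) If $D$ takes values in a coset of $\delta\mathbb Z$ and $\xi$ is any random variable, then

$$H(D)\le\tfrac12\log2\pi e\Big(\frac{\operatorname{Var}D}{\delta^2}+\frac1{12}\Big),\qquad H(D|D+\xi)\le\tfrac12\log2\pi e\Big(\frac{\operatorname{Var}\xi}{\delta^2}+\frac1{12}\Big).$$

(b) Let $a>0$ and $0\le p\le Q$. There is a zero-mean $S\in\delta\mathbb Z$ with $\mathbb ES^2\le Q-p$ such that, for every independent $\xi$ of variance at most $a+p$,

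$$I(S;S+\xi)\ge C(Q/a)-C\big(\delta^2/(4a)\big)-C(p/a).$$

(c) For $p\ge0$ there is a zero-mean $N$ of variance at most $p$, uniform on $M$ points of a coset of $\delta\mathbb Z$, where $4M^2\ge1+12p/\delta^2$ and $M^2\ge4p/\delta^2$.

*Proof:* (a) Let $\Theta$ be independent and uniform on $[0,\delta)$. Then $H(D)+\log\delta=h(D+\Theta)$, and

$$H(D|D+\xi)+\log\delta=h(D+\Theta|D+\xi)\le h(\Theta-\xi).$$

Bound both differential entropies by that of a Gaussian variable.

(b) Put $v=Q-p-\delta^2/4$. The claimed bound is at most $\frac12\log\frac{a+Q}{a+p+\delta^2/4}$. If $v\le0$ this is nonpositive, and $S=0$ suffices. Otherwise take $G\sim\mathcal N(0,v)$ and round it randomly to one of the two adjacent points of $\delta\mathbb Z$, so that $\mathbb E[S|G]=G$. The error $S-G$ is uncorrelated with $G$ and has variance at most $\delta^2/4$, so $\mathbb ES^2\le Q-p$. Data processing and linear estimation of $G$ give

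$$I(S;S+\xi)\ge I(G;S+\xi)\ge C\Big(\frac v{a+p+\delta^2/4}\Big)=\tfrac12\log\frac{a+Q}{a+p+\delta^2/4}.$$

(c) Take $M$ consecutive points centered at zero, where $M\ge1$ is the largest integer with $\delta^2(M^2-1)/12\le p$. Then $12p/\delta^2<M^2+2M\le3M^2$, which gives both inequalities. ∎

Both schemes below use a *helper*. If $\gamma=b$, the helper is user $K$. Otherwise it is a user $j<K$ with $\min\{\alpha_j,\beta_j\}=\gamma$, so that $4^\gamma=\min\{a_j,a_jP_j\}$. We specify signals as they arrive at receiver $K$. Thus $\sqrt{a_k}X_k$ is $S_k$ plus any jamming sent by user $k$, and $X_K$ is $U$ plus the jamming sent by user $K$. On this scale the noise at receiver $k<K$ has variance $a_k$. All signal components are independent.

### B. Layered Coding Scheme for the Sum Rate

The layers are the connected components of $\{0\}\cup\Omega\cup[b-\frac12,\infty)$. Denote the unbounded layer by $[l_*,\infty)$.

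Suppose first that $l_*\le0$, so that $|[0,b]\setminus\Omega|\le\frac12$. Take $U=0$, let the helper send Gaussian noise of variance $4^\gamma-1$, and let each $S_k$ be Gaussian with all the remaining power of user $k$. Then $I(S_k;Y_k)=C(P_k)$, except that a helper $j<K$ loses at most half a bit. The last term of (10) is at most

$$C\big((K-1)4^{\beta_{\max}-\gamma}\big)\le(\beta_{\max}-\gamma)^++\tfrac12\log K.$$

By (6), $C_\Sigma\ge F-1-\frac12\log K$, which implies (7).

From now on let $l_*>0$. Denote the bounded layers, in increasing order, by $[l_c,r_c]$ for $c=0,\dots,L$, where $l_0=0$. Since $l_*\le b-\frac12$ and $[l_*,b-\frac12)\subseteq\Omega$,

$$l_*-\sum_{c=0}^L(r_c-l_c)\ge\big|[0,b]\setminus\Omega\big|-\tfrac12. \tag{11}$$

Assign user $k<K$ to the layer containing $J_k$, and let $K_c$ be the number of users in layer $c$. Then $K_c\ge1$ for $1\le c\le L$. A user in a bounded layer $c$ has $a_kP_k\le4^{r_c}$. A user in any layer $c\ne0$ has $a_k\ge4^{l_c}$. A helper $j<K$ belongs to layer $*$. Set

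$$p_c=4^{r_c}-4^{l_c}\ \ (0\le c\le L),\qquad p_*=\frac{4^\gamma}4,$$

$$\delta_c^2=\frac{12\cdot4^{l_c}}{K_c}\ \ (1\le c\le L),\qquad \delta_*^2=\frac{12\cdot4^{l_*}}K.$$

The inputs are as follows.

1. In layer 0, $S_k\sim\mathcal N(0,a_kP_k)$, and the jamming signal is $N_0\sim\mathcal N(0,p_0)$.
2. In every other layer $c$, including $*$, the input $S_k$ comes from Lemma 2(b) with $\delta=\delta_c$, $a=a_k$ and $Q=a_kP_k$. We use $p=p_*$ for the helper and $p=0$ otherwise. The jamming signal $N_c$ comes from Lemma 2(c) with $\delta_c$ and $p_c$.
3. $U$ is uniform on $[-\delta_*/2,\delta_*/2)$. User $K$ sends $U+N_0+\dots+N_L$. The helper sends $N_*$ in addition to its other signals.

The first $K-1$ users meet their power constraints by construction. For user $K$, we have $\mathbb EU^2=4^{l_*}/K\le4^b/4$ and $\sum_{c=0}^Lp_c\le4^{l_*}-1\le4^b/2-1$. If user $K$ is the helper, then $p_*=4^b/4$. Its total power is therefore at most $4^b-1=P_K$.

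Let $D_c$ be the sum of $N_c$ and the inputs $S_k$ of layer $c$, with $Z_K$ included in $D_0$. Then

$$Y_K=U+D_0+D_1+\dots+D_L+D_*.$$

The variable $D_0$ is Gaussian with variance at most $(K_0+1)4^{r_0}$. Every other $D_c$ lies in a coset of $\delta_c\mathbb Z$. For $1\le c\le L$, put $s=4^{r_c-l_c}\ge1$. Then

$$\frac{\operatorname{Var}D_c}{\delta_c^2}+\frac1{12}\le\frac{K_c(K_cs+s-1)+1}{12}\le\frac{K_c^2s}6,\qquad 1+\frac{12p_c}{\delta_c^2}\ge s.$$

Since $\frac12\log(\pi e/3)<0.76$, Lemma 2(a) and (c) give

$$H(D_c)\le r_c-l_c+\log K_c+0.76,\qquad H(N_c)\ge r_c-l_c-1. \tag{12}$$

In layer $*$ we have $p_*+\delta_*^2/12\le4^\gamma$ and $H(N_*)\ge\gamma-\log\delta_*$. Hence

$$H(D_*)-H(N_*)\le\tfrac12\log2\pi e\big((K-1)4^{\beta_{\max}-\gamma}+1\big)\le(\beta_{\max}-\gamma)^++\tfrac12\log K+2.05. \tag{13}$$

*1) Decoding:* Users in layer 0 have $I(S_k;Y_k)=C(P_k)$. By Lemma 2(b), the users in a layer $1\le c\le L$ together lose at most $K_cC(3/K_c)\le\frac32\log e<2.17$ bits. Those in layer $*$ together lose at most $KC(3/K)+C(1/4)<2.34$ bits. Thus

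$$\sum_{k<K}I(S_k;Y_k)\ge\sum_{k<K}C(P_k)-2.17L-2.34. \tag{14}$$

At receiver $K$, the variable $Y_K\bmod\delta_*$ is uniform and $D_*\bmod\delta_*$ is constant. Reduction modulo $\delta_*$ does not increase differential entropy. Adding a discrete variable increases it by at most the entropy of that variable. Therefore

$$\begin{aligned}I(U;Y_K)&\ge\log\delta_*-h(D_0)-\sum_{c=1}^LH(D_c)\\&\ge l_*-\sum_{c=0}^L(r_c-l_c)-\tfrac12\log K-C(K_0)-0.26-\sum_{c=1}^L(\log K_c+0.76),\end{aligned} \tag{15}$$

where we used (12) and $\frac12\log(2\pi e/12)<0.26$.

*2) Secrecy Rate Computation:* Reveal all the $D_c$ separately to receiver $K$. The layers are independent, so (12) and (13) give

$$\begin{aligned}I(S_1,\dots,S_{K-1};Y_K|U)&\le C(K_0)+\sum_{c\in\{1,\dots,L,*\}}\big(H(D_c)-H(N_c)\big)\\&\le C(K_0)+\sum_{c=1}^L(\log K_c+1.76)+(\beta_{\max}-\gamma)^++\tfrac12\log K+2.05.\end{aligned} \tag{16}$$

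*Proof of Theorem 1:* Substitute (14)–(16) into (10), and use (6) and (11). This gives

$$C_\Sigma\ge F-\log K-5.15-\log(K_0+1)-\sum_{c=1}^L(2\log K_c+4.69).$$

Let $\ell$ be the number of bounded layers that contain a user. If $\ell=0$, the last two terms vanish. Otherwise each such layer contributes at most $5+2\log K_c$ to them. By concavity their total is at most $\ell(5+2\log\frac{K-1}\ell)$, which increases with $\ell$ on $[1,K-1]$. Each of these layers contains one of the $\nu$ intervals that cover $\Omega$, so $\ell\le\nu$. This proves (7). ∎

### C. Binary Expansion Scheme for the Region

Fix weights $w\in\mathbb R_+^K$ and write $w(\mathcal U)=\sum_{k\in\mathcal U}w_k$. Let $m(t)=\min_{k\in\mathcal U(t)}w_k$ for $\gamma\le t<\beta_{\max}$, and let $m(t)=0$ elsewhere. Maximizing level by level gives

$$\sigma(w):=\max_{x\in\mathcal D}w\cdot x=\int\sigma_t\,dt,\qquad \sigma_t=\begin{cases}\max\{w_K,w(\mathcal U(t))\},&0\le t<b,\\ w(\mathcal U(t))-m(t),&\text{otherwise.}\end{cases} \tag{17}$$

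Number the interferers so that $w_1\ge\dots\ge w_{K-1}$, and define

$$A=\{t\in[0,b):w_K>w(\mathcal U(t))\},\qquad \gamma_k=\max\{\gamma,\beta_{k+1},\dots,\beta_{K-1}\}.$$

Each maximal interval of $A$ begins at 0 or at some $\beta_k$, so there are at most $K$ of them. By (4), for $t\ge\gamma$, user $k$ has the largest index in $\mathcal U(t)$ exactly when $\gamma_k\le t<\beta_k$. Hence the maximum in (17) is attained at

$$x_k^*=\big|[\alpha_k,\beta_k)\setminus A\big|-(\beta_k-\gamma_k)^+\quad(k<K),\qquad x_K^*=|A|. \tag{18}$$

Here and below, $[\alpha_k,\beta_k)$ is empty if $\beta_k\le\alpha_k$.

Put $g=\lceil2\log K\rceil$ and

$$A_1=\{i\in\mathbb Z:[i,i+1)\subseteq A\},\qquad A_2=\{i\in\mathbb Z:[i-g,i+1)\subseteq A\}.$$

The set $A_2$ lies in $[0,\lfloor b\rfloor)$ and consists of at most $K$ runs of consecutive integers. It has at least $|A|-K(g+2)$ elements. The $g$ positions below each run belong to $A_1$, and will absorb carries.

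A *signal on* a finite set $\mathcal E\subset\mathbb Z$ is a sum $\sum_{i\in\mathcal E}\theta_i2^i$ with independent fair bits $\theta_i$. Each transmitter subtracts the mean of its signal. This changes no mutual information, so we omit the means. The inputs are as follows.

1. If $\alpha_k<\beta_k$, then $S_k$ is a signal on $\{\lfloor\alpha_k\rfloor,\dots,\lceil\beta_k\rceil-1\}\setminus A_1$. Otherwise $S_k=0$.
2. $U$ is a signal on $A_2$.
3. The jamming signal $N$ is a signal on $\{0,\dots,\lfloor\gamma\rfloor-1\}\setminus A_2$. User $K$ sends its digits below $\lfloor b\rfloor$, and the helper sends the rest.

User $K$ has power $(4^{\lfloor b\rfloor}-1)/12\le P_K$. The variance of $S_k$ is at most $4^{\lceil\beta_k\rceil}/12\le a_kP_k/3$. The jamming sent by a helper $j<K$ has variance at most $\min\{a_j,a_jP_j\}/12$. All power constraints therefore hold.

*1) Decoding:* The unit cells $[i,i+1)$ at the positions of $S_k$ cover $[\alpha_k,\beta_k)\setminus A$. Also, $S_k$ lies on a lattice with $\delta^2\ge a_k/4$, and receiver $k$ sees total noise of variance at most $13a_k/12$. Since $\frac12\log(2\pi e\cdot53/12)<3.12$, Lemma 2(a) gives

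$$I(S_k;Y_k)\ge\big|[\alpha_k,\beta_k)\setminus A\big|-3.12. \tag{19}$$

For receiver $K$, consider the integer $D=U+N+\sum_{k<K}\lfloor S_k\rfloor$. The difference $Y_K-D$ has variance at most $1+(K-1)/12$. By Lemma 2(a),

$$H(D|Y_K)\le\tfrac12\log2\pi e(1+K/12)\le2K.$$

Take a run of $A_2$ with lowest position $i$. The digits of $U+N$ below $i$ sum to less than $2^i$, and those of each $S_k$ sum to less than $2^{i-g}$. The carry into position $i$ is thus 0 or 1. Only $U$ has digits on the run, so $D$ and this carry determine them. It follows that $H(U|D)\le K$, and

$$I(U;Y_K)\ge|A|-K(g+2)-3K\ge x_K^*-2K\log(8K). \tag{20}$$

*2) Secrecy Rate Computation:* Fix $k<K$. If $\gamma_k=\gamma$, put $N'=N$ and $G=\lfloor\gamma\rfloor$. Otherwise choose $k<j<K$ with $\beta_j=\gamma_k$ and put $G=\lceil\beta_j\rceil$. By (4), $S_j$ has a digit at every position from $\lfloor\gamma\rfloor$ to $G-1$. Let $N'$ be $N$ plus this part of $S_j$.

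In both cases $G>\gamma_k-1$, and $N'$ is a signal on $\{0,\dots,G-1\}\setminus A_2$ that is independent of $U,S_1,\dots,S_k$. Removing the other independent terms from $Y_K$ gives

$$\rho_k\le I(S_k;S_k+N'+Z_K).$$

Divide the positions into the negative ones, those at or above $G$, and the runs of $\{0,\dots,G-1\}\setminus A_2$. Reveal the contribution of each part separately, with $Z_K$ attached to the negative part. The parts are independent, so their leakages add.

The negative positions leak at most $C(1/12)<0.06$ bits. The positions at or above $G$ hold at most $(\beta_k-\gamma_k)^++2$ digits of $S_k$.

On a run $\{i',\dots,i-1\}$, the part of $N'$ is uniform on the multiples of $2^{i'}$ in $[0,2^i)$. The sum modulo $2^i$ is then independent of $S_k$, so the run leaks at most the entropy of its outgoing carry bit. At most one run has $i=G$, and it leaks at most one bit. There are at most $K$ other runs, and each has $i\in A_2$. On such a run the part of $S_k$ is less than $2^{i-g}$, so a carry has probability at most $2^{-g}\le K^{-2}$. These runs together leak at most $Kh_2(K^{-2})\le K^{-1}\log(eK^2)<1.73$ bits. Therefore

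$$\rho_k\le(\beta_k-\gamma_k)^++4.79. \tag{21}$$

*Proof of Theorem 3(a):* Let $\Delta=(8,\dots,8,2K\log(8K))$. By Lemma 1 and (18)–(21), some $R\in\mathcal C$ satisfies $R\ge x^*-\Delta$. Thus, for every $w\ge0$ and $x\in\mathcal D$,

$$w\cdot(x-\Delta)\le\max_{R\in\mathcal C}w\cdot R.$$

By the separating hyperplane theorem, $x-\Delta$ lies in the closed convex set $\mathcal C-\mathbb R_+^K$. Its positive part therefore lies in $\mathcal C$. ∎

## V. UPPER BOUNDS ON THE SECRECY RATES

Let $S$ be a random vector in $\mathbb R^n$ with finite second moment, and let $Z$ be an independent standard Gaussian vector. Define

$$f_S(t)=\frac1nI(S;S+2^tZ),\qquad u_S(t)=\frac{\mathbb E\big\|S-\mathbb E[S\mid S+2^tZ]\big\|^2}{n4^t}.$$

We use the identity of Guo, Shamai and Verdú [13]: in nats,

$$I(S;\sqrt sS+Z)=\frac12\int_0^s\mathbb E\big\|S-\mathbb E[S\mid\sqrt rS+Z]\big\|^2\,dr. \tag{22}$$

*Lemma 3:* Let $S,S',S_1,\dots,S_q$ be independent vectors with finite second moments.

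(a) $0\le u_S\le1$ and $f_S(t)=\int_t^\infty u_S$. If $\mathbb E\|S-\mathbb ES\|^2\le nQ$, then $f_S(t)\le C(4^{-t}Q)$.

(b) $u_{S+S'}\ge u_S$ and $f_{S+S'}\le f_S+f_{S'}$.

(c) $u_{S_1+\dots+S_q}(t+\frac12\log q)\ge\frac1q\sum_iu_{S_i}(t)$.

*Proof:* Estimating $S$ by the observation itself gives $u_S\le1$. The integral formula is (22) with $r=4^{-t}$. The last claim in (a) is the Gaussian capacity bound.

For (b), revealing $S'$ can only reduce the error in estimating $S+S'$. Also, with $Y=S+S'+2^tZ$, independence gives $I(S,S';Y)\le I(S;Y|S')+I(S';Y|S)$.

For (c) we argue as in [14]. Reveal the $q$ vectors $S_i+2^tZ_i$, with independent noises, instead of their sum. The mean square error in estimating $\sum_iS_i$ can only decrease, and it becomes $n4^t\sum_iu_{S_i}(t)$. The noise in the sum has variance $q4^t$, so dividing by $nq4^t$ gives the claim. ∎

Now consider a sequence of codes that achieves $R$ under weak secrecy. For the code of length $n$, put

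$$S_k=\sqrt{a_k}X_k^n\ \ (k<K),\qquad S_K=X_K^n,\qquad V=\sum_{k<K}S_k.$$

Write $f_k=f_{S_k}$, $u_k=u_{S_k}$ and $u=u_V$. Lemma 3 gives $u_k\le u\le1$ for $k<K$. Let $\eta_k=\frac1nI(S_k;Y_k^n|W_k)\ge0$. This is the rate that user $k$ spends on randomization visible to its own receiver.

*Lemma 4:* There is a sequence $\varepsilon_n\to0$ such that

$$R_k+\eta_k-\varepsilon_n\le f_k(\alpha_k)\le\min\Big\{C(P_k),\ \int_{[\alpha_k,\beta_k)}u_k+\tfrac12\Big\}\qquad(k<K), \tag{23}$$

$$R_K-\varepsilon_n\le\int_0^b(1-u)+\tfrac12, \tag{24}$$

$$\sum_{k\in\mathcal U(t)}\eta_k+\varepsilon_n\ge\int_t^\infty u-C(K)\qquad\text{for all }t\ge\gamma. \tag{25}$$

*Proof:* Fano's inequality gives $R_k-\varepsilon_n\le\frac1nI(W_k;Y_k^n)=f_k(\alpha_k)-\eta_k$. The rest of (23) follows from Lemma 3(a), since $f_k(t)\le\frac12$ for $t\ge\beta_k$.

For user $K$, Fano's inequality gives

$$R_K-\varepsilon_n\le f_{V+S_K}(0)-f_V(0)=\int_0^b(u_{V+S_K}-u)+f_{V+S_K}(b)-f_V(b).$$

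By Lemma 3, $u_{V+S_K}\le1$ and $f_{V+S_K}(b)-f_V(b)\le f_K(b)\le\frac12$. This proves (24).

For (25), fix $t\ge\gamma\ge0$. The vector $\tilde Y=V+S_K+2^tZ$ is a degraded version of $Y_K^n$. Hence $I(W;\tilde Y)\le n\varepsilon_n$, uniformly in $t$, and

$$\int_t^\infty u=f_V(t)\le f_{V+S_K}(t)\le\frac1nI(V+S_K;\tilde Y|W)+\varepsilon_n. \tag{26}$$

Let $S'$ be the sum of $S_K$ and the interfering signals whose indices are outside $\mathcal U(t)$. By (4), each of those interferers has $\beta_k\le t$. The variance of $S'$ per coordinate is therefore at most $K4^t$ on average.

Given $W$, the inputs are still independent, and the law of $S_k$ depends only on $W_k$. Applying Lemma 3(b) conditionally gives

$$I(V+S_K;\tilde Y|W)\le\sum_{k\in\mathcal U(t)}I(S_k;S_k+2^tZ|W_k)+I(S';S'+2^tZ|W).$$

The $k$th term of the sum is at most $n\eta_k$, because $t\ge\alpha_k$. The last term is at most $nf_{S'}(t)\le nC(K)$. Together with (26), this proves (25). ∎

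In the proofs below we omit terms that vanish as $n\to\infty$. The function $u$ depends on $n$, but the final bounds do not involve it.

*Proof of Theorem 2:* Choose $\nu$ users whose intervals $J_k$ cover $\Omega$. Each of them satisfies

$$R_k+\eta_k\le C(P_k)+\tfrac12-\int_{J_k}(1-u).$$

If $J_k$ is a point, this is immediate from (23). Otherwise it follows from (23), because $u_k\le u\le1$, $J_k\subseteq[\alpha_k,\beta_k]$ and $\beta_k-\alpha_k\le C(P_k)$.

For the other interferers use $R_k+\eta_k\le C(P_k)$. Add these bounds to (24), and apply (25) at $t=\gamma$. Since $b=C(P_K)$,

$$\sum_{k=1}^KR_k\le\sum_{k=1}^KC(P_k)-\int_\Omega(1-u)-\int_{[0,b]\cup[\gamma,\infty)}u+\frac{\nu+1}2+C(K).$$

Both integrands are nonnegative. Both domains contain $\Omega\setminus[b,\gamma]$, where the integrands sum to one. This gives (8). ∎

*Proof of Theorem 3(b):* Fix $w\ge0$ and put $\bar w=\max_{k<K}w_k$. By (4), $\mathcal U(t)$ shrinks as $t$ increases from $\gamma$. Thus $m$ is nondecreasing and right-continuous on $[\gamma,\beta_{\max})$.

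For $y\ge0$, the set $\{t:m(t)>y\}$ is therefore empty or an interval $[t_y,\beta_{\max})$. In the second case every user in $\mathcal U(t_y)$ has weight greater than $y$, and we apply (25) at $t_y$. In either case,

$$\sum_{k<K:\,w_k>y}\eta_k\ge\int_{\{m>y\}}u-C(K).$$

Integrating over $0\le y\le\bar w$ gives $\sum_{k<K}w_k\eta_k\ge\int mu-\bar wC(K)$. With (23) and (24), this yields

$$w\cdot R\le\int\big(w(\mathcal U(t))-m(t)\big)u(t)\,dt+w_K\int_0^b(1-u)+\frac12\sum_kw_k+\bar wC(K).$$

Since $0\le u\le1$, the combined integrand at level $t$ is at most $\sigma_t$. Hence

$$w\cdot R\le\sigma(w)+\frac12\sum_kw_k+C(K)\max_kw_k.$$

The right side is the support function of $\mathcal D+[0,\frac12]^K+\{z\ge0:\sum_kz_k\le C(K)\}$. This set is compact, convex and closed under lowering coordinates within $\mathbb R_+^K$. It therefore contains $R$. ∎

*Proof of Theorem 4:* Put $\lambda=\frac12\log q$ and let $T$ be large. Define

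$$B_c=[(2c-2)T,(2c-1)T),\qquad B_c'=[(2c-1)T,2cT).$$

For a group of $q$ interferers, let $\bar u$ and $\bar f$ be the averages of their functions $u_k$ and $f_k$. Lemma 3(b) and (c) give

$$\bar u(t)\le\min\{u(t),u(t+\lambda)\}. \tag{27}$$

(a) Take $b=2\nu T$ and $\nu$ groups of $q$ users, with $[\alpha_k,\beta_k)=B_c$ in group $c$. Then $F=\nu qC(4^T)+b-\nu T$. For group $c$, put $\alpha=(2c-2)T$. By (27) and Lemma 3(a),

$$\int_{B_c\cup B_c'}u\ge\int_\alpha^{\alpha+\lambda}\bar u+\int_\alpha^{\alpha+2T-\lambda}\bar u\ge2\bar f(\alpha)-C(4^T/q)-C(q4^{-T}).$$

By (23), the group has sum rate at most $q\bar f(\alpha)$, and $\bar f(\alpha)\le C(4^T)$. Adding (24) and using $q\ge2$, we obtain

$$C_\Sigma-F\le\tfrac12+\nu\big(T-2C(4^T)+C(4^T/q)+C(q4^{-T})\big).$$

As $T\to\infty$, the right side tends to $\frac12-\nu\lambda$. This proves (a).

(b) Take $T=M\lambda$ for a large integer $M$, and $b=2qT$. There are $q$ *short* users, with $[\alpha_k,\beta_k)$ equal to $B_1,\dots,B_q$, and $q$ *long* users, with $[\alpha_k,\beta_k)=[0,b)$. Give the levels in each $B_c$ to the interferers and those in each $B_c'$ to user $K$. The resulting point $x\in\mathcal D$ has rate $T$ for each short user, and rate $qT$ for each long user and for user $K$.

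Put $d=q\lambda/2-1$, and suppose that some $R\in\mathcal C$ has $R_k\ge x_k-d$ for all $k$. For large $n$, (23) for the short users and then (24) give

$$\int_{B_c}(1-u)\le d+1,\qquad \sum_{c=1}^q\int_{B_c'}u\le(q+1)(d+1).$$

Split $B_c$ and $B_c'$ into $M$ windows of length $\lambda$ each. By averaging, there are windows starting at $s_c\in B_c$ and $s_c'\in B_c'$ such that

$$\int_{s_c}^{s_c'}\big(u(t)-u(t+\lambda)\big)dt=\int_{s_c}^{s_c+\lambda}u-\int_{s_c'}^{s_c'+\lambda}u\ge\lambda-\frac{(q+2)(d+1)}M.$$

Apply (27) to the long users. Use $u(t+\lambda)$ on the disjoint intervals $[s_c,s_c')$ and $u(t)$ elsewhere. With $\kappa=q(q+2)(d+1)/M$, this gives

$$\int_0^b\bar u\le\int_0^bu-q\lambda+\kappa.$$

Now add (24) to the average of (23) over the long users. We obtain

$$2qT-2d\le b+1-q\lambda+\kappa.$$

Since $b=2qT$ and $2d=q\lambda-2$, this says $\kappa\ge1$, which is false for large $M$. ∎

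*Remark 2:* The proof of Theorem 4 does not use (25). Even without secrecy, the level-by-level description of the channel can therefore be wrong by order $K\log K$ bits for some user. This is the order of the gap obtained in [9]. □

## VI. CONCLUSION

We have determined the secrecy sum capacity of the $K$-user Gaussian many-to-one interference channel to within $7K$ bits for all gains and powers. The gap is $O(\log K)$ bits when the cross gains are all weak or all equal. We have also determined the secrecy capacity region to within $O(K\log K)$ bits in total, which gives the secure GDoF region exactly. In these approximations secrecy affects only the levels above $\gamma$, at each of which one interferer gives up its rate to protect the others.

The exact secrecy capacity remains open. By Theorem 4, a gap of smaller order would need a formula that accounts for the growth of a sum of aligned signals into the levels above them.
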